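\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ep}{\varepsilon}

\title{A converse to the dynamical Kirchberg--Phillips theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
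Let $\delta$ be any non-amenable action of a second countable locally
compact group $G$ on a separable nuclear $C^*$-algebra.
We prove that cocycle conjugacy of the actions $\delta\otimes\alpha$,
where $\alpha$ is a $KK^G$-trivial action on $\cO_\infty$,
is at least as complicated as homeomorphism of compact metric spaces.
It follows that the actions on Kirchberg algebras classified by
Gabe and Szab\'o are exactly those which absorb every such $\alpha$.
We also prove that a countable group has a universal action on $\cO_2$,
up to cocycle perturbation, if and only if it is exact.
\end{abstract}

\section{Introduction}

The classification of group actions on Kirchberg algebras has been
extended step by step to larger classes of groups.
H. Nakamura treated single automorphisms (\cite{N}), and
H. Matui proved that $\Z^N$ has only one outer action on $\cO_2$
up to cocycle conjugacy (\cite{M}).
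An action on $\cO_2$ which tensorially absorbs all others was found
by G. Szab\'o for countable amenable groups (\cite{Sz}) and
by Y. Suzuki for countable exact groups (\cite{Su}).
Suzuki's work showed that amenability of the group can be replaced by
amenability of the action.
J. Gabe and Szab\'o then proved the dynamical Kirchberg--Phillips theorem:
for every second countable locally compact group,
amenable and isometrically shift-absorbing actions on Kirchberg algebras
are classified by equivariant $KK$-theory (\cite{GS}).
For discrete groups, the second condition just means outerness.

In the opposite direction, V. Jones showed that uniqueness of outer actions
on the hyperfinite II$_1$ factor fails for every non-amenable countable group
(\cite{J}), and A. Brothier and S. Vaes showed that such a group has
unclassifiably many outer actions (\cite{BV}).
E. Gardella and M. Lupini obtained results of this type for
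stably finite $C^*$-algebras (\cite{GL1},\cite{GL2}).
These theorems start from a non-amenable \emph{group}.
They leave open whether classification extends to some non-amenable
\emph{actions} under a suitable regularity hypothesis,
such as absorption of a model action.
The question is most pressing for non-exact groups,
which have no amenable actions on unital $C^*$-algebras at all.

In this paper we show that there is no such extension.
Let $\delta$ be an arbitrary non-amenable action
on a separable nuclear $C^*$-algebra.
To each compact metrizable space $K$ we attach
a $KK^G$-trivial action $\alpha^K$ on $\cO_\infty$ so that
\[ \delta\otimes\alpha^K\text{ is cocycle conjugate to }
\delta\otimes\alpha^{K'}
\iff K\text{ is homeomorphic to }K' \]
(Theorem \ref{main}).
All these actions lie in the $KK^G$-class of $\delta$,
and they absorb every action that $\delta$ absorbs.
We deduce that an action on a Kirchberg algebra satisfies
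the hypotheses of \cite{GS} if and only if
it absorbs every $KK^G$-trivial action on $\cO_\infty$
(Theorem \ref{converse}).
Hence the class treated in \cite{GS} is the largest class of actions
on Kirchberg algebras which is closed under tensoring with such actions
and is classified by $KK^G$-theory.
We also determine the range of the equivariant $\cO_2$-theorems.
For a countable group $G$, the absorption theorem and the embedding theorem
are each equivalent to exactness. If $G$ is not exact, then
no separable $C^*$-algebra contains all reduced crossed products
of $\cO_2$ by $G$ (Theorem \ref{exact}).

Section 2 recalls the results that we use, in particular
the Pimsner--Kumjian construction in the equivariant form
studied by R. Meyer (\cite{Me}) and by N. Ozawa and Suzuki (\cite{OS}).

Section 3 concerns our invariant, the kernel of the map from the full
to the reduced crossed product, taken after tensoring with a test action.
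We show that it detects non-amenability, adapting an argument which
A. Buss, S. Echterhoff and R. Willett gave for exact groups (\cite{BEW}).
We then show that tensoring with an appropriate action on $\cO_\infty$
multiplies the primitive ideal space $W$ of this kernel
by a prescribed compact space.

We have no control over $W$, which need not even be Hausdorff.
Section 4 shows that it can nevertheless be cancelled.
Separability provides a continuum which is not a neighborhood retract of
the product of $W$ with the Hilbert cube,
and copies of this continuum serve as markers.
The continuum is a variant of the spirals of Z. Waraszkiewicz (\cite{W}).
These ingredients are combined in Section 5.

Section 6 deals with embeddings, where the obstruction is different.
The idea, due to M. Junge and G. Pisier (\cite{JP}), is to exhibit
a non-separable family of finite-dimensional operator spaces.
We obtain such a family for every non-exact countable group
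from H. Sako's characterization of property A (\cite{Sa}).

\section{Preliminaries}

Until the end of Section 5, $G$ is a second countable locally compact group
with left regular representation $\lambda$.
Actions on $C^*$-algebras are point-norm continuous,
and $\otimes$ is the minimal tensor product,
equipped with the diagonal action.
A Kirchberg algebra is a separable nuclear purely infinite simple
$C^*$-algebra. It is either unital or stable.

For a $G$-$C^*$-algebra $B$, we put
\[ I(B)=\ker(B\rtimes G\to B\rtimes_rG). \]
A cocycle conjugacy induces compatible isomorphisms
of the full and the reduced crossed products.
Hence, for each $G$-$C^*$-algebra $C$,
the primitive ideal space $\Prim I(B\otimes C)$ is
a cocycle conjugacy invariant of $B$.

\bigskip

Let $\delta$ be an action on $A$, and let $A''_\delta$ be
the weak closure of $A$ in $(A\rtimes G)^{**}$.
Then $\delta$ extends to a continuous action on this von Neumann algebra.
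One calls $\delta$ \emph{amenable} if there is
an equivariant conditional expectation
\[ L^\infty(G)\mathbin{\bar\otimes}Z(A''_\delta)\to Z(A''_\delta), \]
where $Z(\cdot)$ denotes the center (see \cite[Section 2]{OS}).
We need three facts from
\cite[Theorem 3.2, Corollary 3.6, Proposition 3.7]{OS}.
Amenability is preserved by tensoring with an action on a unital algebra.
It passes to the range of an equivariant conditional expectation.
A group which acts amenably on a non-zero unital $C^*$-algebra is exact.

An action on a separable $C^*$-algebra is
\emph{isometrically shift-absorbing} if there is
an equivariant linear map $\mathfrak{s}$ from $L^2(G)$
to its central sequence algebra (taken modulo the annihilator
in the non-unital case) such that
$\mathfrak{s}(\xi)^*\mathfrak{s}(\eta)=\langle\xi,\eta\rangle1$
(\cite{GS}). Inner products are linear in the second variable.
This property is invariant under cocycle conjugacy and implies outerness.
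A tensor product has it as soon as one of the factors does.

\begin{thm}[{\cite[Theorem F and Section 6]{GS}}]\label{GS}
Let $\delta$ and $\delta'$ be amenable, isometrically shift-absorbing
actions on Kirchberg algebras.
Suppose either that both algebras are stable and the actions are
$KK^G$-equivalent, or that both are unital and there is
a $KK^G$-equivalence preserving the class of the unital inclusion of $\C$.
Then $\delta$ and $\delta'$ are cocycle conjugate.
\end{thm}

\begin{df}
An action on a unital separable $C^*$-algebra $B$ is
\emph{$KK^G$-trivial} if the unital inclusion $\C\to B$ is
a $KK^G$-equivalence.
\end{df}

A unital Kirchberg algebra with a $KK^G$-trivial action is isomorphic
to $\cO_\infty$ by the Kirchberg--Phillips theorem (\cite{Ph}).

\bigskip

Let $D$ be a unital separable nuclear $C^*$-algebra.
Let $\pi$ be a faithful unital representation of $D$
on a separable Hilbert space $\cH$
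whose image contains no non-zero compact operator.
We write $\cT(D,\pi)$ for the Toeplitz--Pimsner algebra of
the correspondence $\cH\otimes D$.
It is the universal unital $C^*$-algebra generated by a unital copy of $D$
and elements $T_\xi$, depending linearly on $\xi\in\cH$, such that
\[ T_\xi^*T_\eta=\langle\xi,\eta\rangle1,\qquad
dT_\xi=T_{\pi(d)\xi}\quad(d\in D). \]
By \cite{Ku}, it is a unital Kirchberg algebra.
The Fock representation gives a conditional expectation
$E:\cT(D,\pi)\to D$ with $E(T_\xi x)=0$ for all $\xi$ and $x$.

Suppose that $G$ acts on $D$ and that $(\pi,U)$ is a covariant pair.
The action extends to $\cT(D,\pi)$ by $T_\xi\mapsto T_{U_g\xi}$.
The extension commutes with $E$ and with the gauge action of the circle,
and the inclusion $D\to\cT(D,\pi)$ is a $KK^G$-equivalence
(\cite[Theorem 4.4 and Remark 4.10]{Pi};
see also \cite[Section 2]{Me} and \cite[Section 6]{OS}).

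\begin{df}\label{regular}
Let $G$ act trivially on $D$, and let $\pi_0$ be a representation of $D$
on $H$ with the properties required of $\pi$ above.
We denote by $\cO(D,\pi_0)$ the $G$-$C^*$-algebra $\cT(D,\pi)$ obtained from
\[ \cH=L^2(G)\otimes H,\qquad\pi=1\otimes\pi_0,\qquad U=\lambda\otimes1. \]
\end{df}

\begin{rem}\label{gamma}
Let $\gamma$ be the infinite tensor power of the action on $\cO(\C,\pi_0)$,
where $\pi_0$ is the unital representation of $\C$ on $\ell^2(\N)$.
Then $\gamma$ has an invariant state, namely the tensor power of $E$.
It is isometrically shift-absorbing:
fix a unit vector $e\in\ell^2(\N)$ and put $T_{\xi\otimes e}$
in the $n$-th factor.
It is also $KK^G$-trivial.
Indeed, the finite tensor powers are $KK^G$-trivial,
and the equivariant conditional expectations onto them
converge pointwise to the identity.
So their inductive limit is their homotopy colimit in $KK^G$
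(\cite[Proposition 2.6 and Lemma 2.7]{MN}).
We regard $\gamma$ as an action on $\cO_\infty$.
\end{rem}

Finally, we recall the gauge-invariant uniqueness theorem
for Toeplitz algebras (\cite[Theorem 6.2]{Ka}).
Let $(\rho,t)$ be a representation of a correspondence $X$ over $R$.
Assume that $\rho$ is injective, that $C^*(\rho,t)$ carries a gauge action,
and that
\[ \rho(R)\cap\overline{\operatorname{span}}\,t(X)t(X)^*=\{0\}. \]
Then the canonical map from the Toeplitz algebra of $X$
onto $C^*(\rho,t)$ is an isomorphism.

\section{Weak containment}

We begin by finding a test algebra.
For exact groups the next lemma is contained in \cite{BEW}.
Here nuclearity of the algebra takes the place of exactness of the group.

\begin{lem}\label{test}
Let $\delta$ be a non-amenable action of $G$
on a separable nuclear $C^*$-algebra $A$.
Then there is a unital separable $G$-$C^*$-algebra $C$
with $I(A\otimes C)\neq0$.
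\end{lem}
\begin{proof}
We assume that $I(A\otimes C)=0$ for all such $C$
and prove that $\delta$ is amenable.
Represent $M=A''_\delta$ in standard form on $H$, and let
$u$ be the canonical unitary implementation of the action.
Let $C_1$ consist of those $c\in M'$ for which
$g\mapsto u_gcu_g^*$ is norm continuous.
This is a unital $G$-$C^*$-algebra, weakly dense in $M'$.
As $A$ is nuclear, $m(a\otimes c)=ac$ defines a representation
of $A\otimes C_1$, and $(m,u)$ is a covariant pair.
Each $f\in C_c(G,A\otimes C_1)$ takes its values in $A\otimes C$
for some unital separable invariant subalgebra $C\subset C_1$.
Our assumption therefore implies that
$m\rtimes u$ factors through $(A\otimes C_1)\rtimes_rG$.

By Fell's absorption principle, this reduced crossed product is
faithfully represented on $L^2(G)\otimes H\otimes H$ by the pair
\[ a\otimes c\mapsto1\otimes a\otimes c,\qquad
V_g=\lambda_g\otimes u_g\otimes u_g. \]
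Using Arveson's theorem, extend $m\rtimes u$ to
a unital completely positive map
\[ \Phi:B(L^2(G)\otimes H\otimes H)\to B(H). \]
The crossed product lies in the multiplicative domain of $\Phi$,
and $m\rtimes u$ is non-degenerate.
Hence $\Phi$ agrees on multipliers with
the canonical extension of $m\rtimes u$.
In particular $1\otimes a\otimes1$, $1\otimes1\otimes c$ and $V_g$ belong
to the multiplicative domain, and their images are $a$, $c$ and $u_g$.

The algebra
$N=L^\infty(G)\mathbin{\bar\otimes}\C1\mathbin{\bar\otimes}Z(M)$
commutes with $1\otimes A\otimes1$ and with $1\otimes1\otimes C_1$.
Thus
\[ \Phi(N)\subset A'\cap C_1'=Z(M). \]
On $N$, the action $\Ad V$ is the diagonal action.
So $\Phi:N\to Z(M)$ is equivariant, and $\Phi(z)=z$ for every
$z\in Z(M)$ with norm continuous orbit.

It remains to remove this continuity restriction.
For $\psi\in L^1(G)$ and $x$ in $N$ or $Z(M)$,
write $\psi*x$ for the weak integral of $\psi(g)\,g\cdot x$.
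Let $(\varphi_i)$ be an approximate unit of $L^1(G)$
consisting of probability densities, and let $P:N\to Z(M)$ be
a point-ultraweak cluster point of the maps $x\mapsto\Phi(\varphi_i*x)$.
For $z\in Z(M)$ we have $\Phi(\varphi_i*z)=\varphi_i*z\to z$,
so $P$ is a conditional expectation.
Since $\varphi_i*x$ has norm continuous orbit,
$\psi*\Phi(\varphi_i*x)=\Phi(\psi*\varphi_i*x)$. In the limit,
\[ \psi*P(x)=\Phi(\psi*x)\qquad(\psi\in L^1(G),\ x\in N). \]
Given $\psi$ and $g$, let $\psi'$ be the convolution of $\psi$
with the point mass at $g$. Then
\[ \psi*P(g\cdot x)=\Phi(\psi'*x)=\psi'*P(x)=\psi*(g\cdot P(x)). \]
As $\psi$ is arbitrary, $P$ is equivariant. Hence $\delta$ is amenable.
\end{proof}

Next we compute the effect of tensoring with
the algebras of Definition \ref{regular}.

\begin{prop}\label{kernel}
Let $B$ be a $G$-$C^*$-algebra and let $\cO=\cO(D,\pi_0)$.
Then $I(B\otimes\cO)$ has a full hereditary subalgebra
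isomorphic to $I(B)\otimes D$.
\end{prop}
\begin{proof}
Put
\[ \fA=(B\otimes\cO)\rtimes G,\qquad
R=(B\otimes D)\rtimes G, \]
and let $\fA_r$ and $R_r$ be the corresponding reduced crossed products.
The equivariant expectation $E$ induces completely positive contractions
$\fA\to R$ and $\fA_r\to R_r$,
which are left inverses of the canonical maps.
So we may regard $R$ and $R_r$ as subalgebras of $\fA$ and $\fA_r$.
Since $D$ is nuclear and carries the trivial action,
the kernel of $R\to R_r$ is
\[ J=I(B)\otimes D. \]

We view $B$, $\cO$ and the canonical unitaries $u_g$
as multipliers of $\fA$.
Let $X\subset\fA$ be the closed span of the elements $T_\xi r$
with $\xi\in\cH$ and $r\in R$.
Because
$(T_\xi r)^*(T_\eta r')=\langle\xi,\eta\rangle r^*r'$,
we can identify $X$ with the Hilbert $R$-module $L^2(G)\otimes H\otimes R$.
For $b\in B$, $d\in D$ and $g\in G$,
\begin{equation}\label{left}
bd\,T_\xi r=T_{(1\otimes\pi_0(d))\xi}\,br,\qquad
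u_gT_\xi r=T_{(\lambda_g\otimes1)\xi}\,u_gr.
\end{equation}
Hence $RX\subset X$, and $X$ is a correspondence over $R$.
By \eqref{left}, its left action is the integrated form of
the tensor product of $\lambda$ with
a covariant representation of $B\otimes D$ on $H\otimes R$.
By Fell's absorption principle it factors through $R_r$. That is,
\begin{equation}\label{kill}
JX=0.
\end{equation}

The subalgebra $R$ contains an approximate unit $(e_i)$ of $\fA$,
and $T_\xi e_i\in X$.
It follows that $C^*(R,X)$ is invariant under left multiplication
by $D$, $T_\xi$ and $T_\xi^*$.
Since $\cO R$ has dense span in $\fA$, we get $C^*(R,X)=\fA$.
Therefore $\fA$ is the closed span of $R$ and the products
\[ x_1\cdots x_ky_l^*\cdots y_1^*\qquad(x_i,y_j\in X,\ k+l\geq1). \]
By \eqref{kill}, each such product is annihilated by $J$
on at least one side.
Thus $J\fA J\subset J$, and $J$ is a full hereditary subalgebra
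of the ideal $\fJ$ of $\fA$ that it generates.

We finish by showing $\fJ=I(B\otimes\cO)$.
The inclusion $\fJ\subset I(B\otimes\cO)$ is clear.
By \eqref{kill}, $X_r=X/XJ=\cH\otimes R_r$ is a correspondence over $R_r$.
The images of $R$ and $X$ in $\fA/\fJ$ form a representation of $X_r$
and generate $\fA/\fJ$.
Writing $\cT_{X_r}$ for the Toeplitz algebra, we obtain surjections
\[ \cT_{X_r}\longrightarrow\fA/\fJ\longrightarrow\fA_r. \]
The composition is injective on $R_r$,
and the gauge action on $\cO$ induces one on $\fA_r$.
The expectation $\fA_r\to R_r$ vanishes on $T_\xi\fA_r$ for every $\xi$,
so $R_r$ meets the closed span of $X_rX_r^*$ only in zero.
By the gauge-invariant uniqueness theorem the composition is injective.
Hence so is $\fA/\fJ\to\fA_r$.
\end{proof}

\section{Cancellation}

In this section, a topological space is not assumed to be Hausdorff
unless it is said to be metrizable.
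A \emph{continuum} is a non-empty connected compact metrizable space,
and $Q$ is the Hilbert cube.

\begin{df}
Let $\Sigma$ be a continuum and let $Z$ be a topological space.
A \emph{$\Sigma$-marker} in $Z$ is a subset of the form $i(\Sigma)$,
where $U\subset Z$ is open and $i:\Sigma\to U$, $r:U\to\Sigma$ are
continuous maps with $r\circ i=\id$.
\end{df}

A $\Sigma$-marker in $Z$ is also a $\Sigma$-marker
in any subspace which contains it.
A $\Sigma$-marker in a retract of $Z$ is also a $\Sigma$-marker in $Z$.

\begin{lem}\label{spiral}
For every separable $C^*$-algebra $B$, there is a continuum $\Sigma$
such that $\Prim B$ contains no $\Sigma$-marker.
\end{lem}
\begin{proof}
For a sequence $x=(x_n)_{n\geq0}$ in $\{0,1\}$, let
$g_x:[0,\infty)\to[0,1]$ be the function which takes the value $x_n$ at $n$
and is affine between consecutive integers. Put
\[ \omega_x(t)=\bigl(e^{-t},\ e^{2\pi\sqrt{-1}t},\ g_x(t)\bigr)\in\C^3, \]
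and let $\Sigma_x$ be the closure of the ray $\omega_x([0,\infty))$.
This is a continuum.
We write $f_1,f_2,f_3$ for the coordinate functions.
They are bounded by one on $\Sigma_x$,
and the ray is the open subset of $\Sigma_x$ on which $f_1>0$.

Suppose that $\Prim B$ contains a $\Sigma_x$-marker for every $x$,
given by $(U_x,i_x,r_x)$.
Let $B_x$ be the ideal corresponding to $U_x$,
and let $h\in B_x$ be strictly positive.
The function $\fp\mapsto\lVert h+\fp\rVert$ is lower semicontinuous
and positive on $U_x$,
so it is bounded away from zero on the compact set $i_x(\Sigma_x)$.
Functional calculus gives $b_x\in B_x$ such that
$\lVert b_x+\fp\rVert=1$ for all $\fp\in i_x(\Sigma_x)$.
By the Dauns--Hofmann theorem, there are $b_{x,k}\in B_x$ with
\[ b_{x,k}+\fp=f_k(r_x(\fp))(b_x+\fp)\qquad(\fp\in U_x,\ k=1,2,3). \]
Since $B^4$ is separable and there are uncountably many sequences,
we can find $x\neq y$ such that
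\[ \lVert b_x-b_y\rVert<1/10,\qquad
\lVert b_{x,k}-b_{y,k}\rVert<1/10\quad(k=1,2,3). \]
Let $\fp\in i_x(\Sigma_x)$. Then $b_y\notin\fp$, so $\fp\in U_y$. Moreover
\[ \lvert f_k(r_x(\fp))-f_k(r_y(\fp))\rvert
\leq\lVert b_{x,k}-b_{y,k}\rVert+\lVert b_x-b_y\rVert<1/5. \]
Thus $\varphi=r_y\circ i_x:\Sigma_x\to\Sigma_y$ is a continuous map
which moves each coordinate by less than $1/5$.

Consider the path $t\mapsto\varphi(\omega_x(t))$.
Its initial point satisfies $f_1>4/5$, and so lies on the ray of $\Sigma_y$.
Let $[0,t_0)$ be the maximal initial interval
on which the path stays on that ray.
There it equals $\omega_y(\tau(t))$ for a continuous function $\tau$
with $0\leq\tau(0)<1/4$.
The estimate for $f_2$ shows that $\tau(t)-t$ is always within $1/20$
of an integer. By continuity,
\[ \lvert\tau(t)-t\rvert<1/20\qquad(0\leq t<t_0). \]
If $t_0$ were finite, we would have
$f_1(\varphi(\omega_x(t_0)))\geq e^{-t_0-1}>0$, contrary to maximality.
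So $t_0=\infty$.
As $g_y$ is $1$-Lipschitz, the estimate for $f_3$ now gives
\[ \lvert x_n-y_n\rvert
\leq\lvert g_x(n)-g_y(\tau(n))\rvert+\lvert\tau(n)-n\rvert<1 \]
for all $n$. This contradicts $x\neq y$.
\end{proof}

Fix a continuum $\Sigma$ and a countable dense subset $\Sigma^0$.
We encode a non-empty compact metrizable space $K$ in two steps.

First choose a sequence $(k_n)_{n\in\N}$ in $K$ all of whose tails are dense,
and put
\[ F_K=(K\times\{\infty\})\cup\{(k_n,n)\mid n\in\N\}
\subset K\times(\N\cup\{\infty\}). \]
We identify $(k_n,n)$ with $n$.
Then $F_K$ is compact and metrizable, $\N$ is its set of isolated points,
$\N$ is dense, and $F_K\setminus\N\cong K$.
Let $P_K$ be the space of probability measures on $F_K$,
which contains $F_K$ as the set of point masses.
It is affinely homeomorphic to a closed convex subset of $Q\subset\ell^2$,
and hence is a retract of $Q$.

Next let $\Omega=\N\times\N\times\Sigma$,
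with one-point compactification $\Omega\cup\{\infty\}$.
Consider the closed subset
\[ (P_K\times\{\infty\})\cup
\{(n,(n,m,\sigma))\mid(n,m,\sigma)\in\Omega\} \]
of $P_K\times(\Omega\cup\{\infty\})$.
We define $Y_K$ by adding one isolated point $*$ to this set.
With the obvious identifications,
\[ Y_K=P_K\sqcup\Omega\sqcup\{*\}. \]
This is a compact metrizable space.
Its components are $P_K$, $\{*\}$ and
the clopen sets $\{(n,m)\}\times\Sigma$.
The closure of $\Omega$ in $Y_K$ is $\Omega\cup F_K$.
Let $Y_K^0$ be the countable dense subset consisting of the point $*$,
the set $\N\times\N\times\Sigma^0$,
and the rational convex combinations of points of $\N\subset P_K$.

\begin{lem}\label{functor}
If $K$ and $K'$ are homeomorphic, then there is a homeomorphism
$Y_K\to Y_{K'}$ which fixes $*$ and maps $Y_K^0$ onto $Y_{K'}^0$.
\end{lem}
\begin{proof}
We may assume that $K=K'$, with metric $d$
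and two chosen sequences $(k_n)$ and $(k_n')$.
As all tails are dense, a back-and-forth construction gives
a permutation $\theta$ of $\N$ with $d(k_n,k'_{\theta(n)})\to0$.
Together with the identity of $K$, it defines
a homeomorphism $F_K\to F_{K'}$,
and hence an affine homeomorphism $P_K\to P_{K'}$.
Take the product of this map with the homeomorphism
$(n,m,\sigma)\mapsto(\theta(n),m,\sigma)$ of $\Omega\cup\{\infty\}$,
and restrict.
\end{proof}

\begin{prop}\label{cancel}
Let $W$ be a non-empty topological space such that
$W\times Q$ contains no $\Sigma$-marker.
If $W\times Y_K$ and $W\times Y_{K'}$ are homeomorphic,
then so are $K$ and $K'$.
\end{prop}
\begin{proof}
We first determine the union of all $\Sigma$-markers in $W\times Y_K$.
A marker is connected, so it lies in the product of $W$
with one component of $Y_K$.
It cannot lie in $W\times P_K$ or in $W\times\{*\}$,
because these are retracts of $W\times Q$.
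On the other hand, each set $\{w\}\times\{(n,m)\}\times\Sigma$ is a marker,
being a retract of the open set $W\times\{(n,m)\}\times\Sigma$.
So the union of all markers is $W\times\Omega$.
Its boundary is $W\times F_K$.
Consequently, a homeomorphism $\Psi:W\times Y_K\to W\times Y_{K'}$ satisfies
\[ \Psi(W\times F_K)=W\times F_{K'}. \]

Choose a component $W_0$ of $W$.
The set $W_0\times P_K$ is a component of $W\times Y_K$
which meets $W\times F_K$.
Its image is therefore $W_1\times P_{K'}$ for some component $W_1$ of $W$,
and
\[ \Psi(W_0\times F_K)=W_1\times F_{K'}. \]
Since the isolated points are dense in $F_K$,
the components of $W_0\times F_K$ which are open in $W_0\times F_K$ are
precisely the sets $W_0\times\{n\}$ with $n\in\N$.
The same holds for $W_1\times F_{K'}$.
Hence there is a permutation $\theta$ of $\N$ such that
\[ \Psi(W_0\times\{n\})=W_1\times\{\theta(n)\}\qquad(n\in\N). \]
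Fix $w_0\in W_0$ and $w_1\in W_1$.
The second coordinates of $\Psi(w_0,\cdot)$ and $\Psi^{-1}(w_1,\cdot)$ are
continuous maps $F_K\to F_{K'}$ and $F_{K'}\to F_K$
which extend $\theta$ and $\theta^{-1}$.
These spaces are metrizable and contain $\N$ densely,
so the two maps are inverse to each other.
Removing the isolated points, we get $K\cong K'$.
\end{proof}

\section{Non-classification}

The results of the last two sections combine to give the main theorem.

\begin{thm}\label{main}
Let $G$ be a second countable locally compact group, and let $\delta$ be
a non-amenable action of $G$ on a separable nuclear $C^*$-algebra $A$.
To each non-empty compact metrizable space $K$ one can assign
a $KK^G$-trivial, isometrically shift-absorbing action $\alpha^K$
on $\cO_\infty$ so that the following are equivalent.
\begin{enumerate}
\item $K$ and $K'$ are homeomorphic.
\item $\alpha^K$ and $\alpha^{K'}$ are conjugate.
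\item $\delta\otimes\alpha^K$ and $\delta\otimes\alpha^{K'}$ are
cocycle conjugate.
\end{enumerate}
\end{thm}
\begin{proof}
Let $A_1=A\otimes\cO_\infty$ carry the action $\delta\otimes\gamma$,
where $\gamma$ is as in Remark \ref{gamma}.
The invariant state of $\gamma$ gives
an equivariant conditional expectation $A_1\to A$,
so $\delta\otimes\gamma$ is not amenable.
By Lemma \ref{test}, there is a separable $G$-$C^*$-algebra $C$ such that
$J=I(A_1\otimes C)$ is non-zero. Put $W=\Prim J$.
Applying Lemma \ref{spiral} to the separable algebra $J\otimes C(Q)$,
we obtain a continuum $\Sigma$ such that
$W\times Q$ contains no $\Sigma$-marker.
We form the spaces $Y_K$ with this $\Sigma$.

Let
\[ D_K=\{f\in C(Y_K,\cO_2)\mid f(*)\in\C1\}
\cong\C\oplus\bigl(C(Y_K\setminus\{*\})\otimes\cO_2\bigr), \]
with the trivial action.
Since $\cO_2$ is $KK$-contractible, this action is $KK^G$-trivial.
Fix a unital representation $\rho$ of $\cO_2$ on a separable Hilbert space,
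and put
\[ \pi_K(f)=\bigoplus_{y\in Y_K^0}\rho(f(y))\qquad(f\in D_K). \]
This representation is faithful,
and its image contains no non-zero compact operator.
Let $\beta^K$ be the action on the Kirchberg algebra $\cO(D_K,\pi_K)$,
and define
\[ \alpha^K=\gamma\otimes\beta^K. \]
By Section 2, $\alpha^K$ is $KK^G$-trivial and isometrically shift-absorbing,
and the algebra on which it acts is isomorphic to $\cO_\infty$.

Assume (1).
The homeomorphism of Lemma \ref{functor} induces an isomorphism
$D_K\to D_{K'}$ under which $\pi_K$ and $\pi_{K'}$ are unitarily equivalent.
Hence $\beta^K$ and $\beta^{K'}$ are conjugate, and (2) holds.
The implication from (2) to (3) is trivial.

Assume (3).
Since $\cO_2$ is simple and nuclear, Proposition \ref{kernel} gives
\[ \Prim I\bigl(A_1\otimes\cO(D_K,\pi_K)\otimes C\bigr)
\cong\Prim(J\otimes D_K)\cong W\times Y_K. \]
The left-hand side is a cocycle conjugacy invariant
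of $\delta\otimes\alpha^K$.
Thus $W\times Y_K\cong W\times Y_{K'}$,
and (1) follows from Proposition \ref{cancel}.
\end{proof}

For example, if $G$ is not amenable, we may take for $\delta$
the trivial action on any Kirchberg algebra.
If $G$ is not exact, we may take \emph{any} action
on any unital Kirchberg algebra.

\begin{rem}
The construction is Borel in the following concrete sense.
Let $K$ range over the non-empty closed subsets of $Q$.
By the Kuratowski--Ryll-Nardzewski theorem,
we can choose the points $k_n$ as Borel functions of $K$.
As a set, $Y_K^0$ does not depend on $K$, and so neither does $\cH$.
The simple algebra $\cO(D_K,\pi_K)$ acts faithfully on
$\bigoplus_{n\geq1}\cH^{\otimes n}$,
with $D_K$ acting on the first tensor factor
and $T_\xi$ as a creation operator.
The operators $T_\xi$ and the unitaries implementing $\beta^K$ are
independent of $K$.
The algebra $C(Y_K\setminus\{*\})$ is generated by $C_0(\Omega)$
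and the functions $(p,\omega)\mapsto\int h\,dp$.
Here $h$ runs over the indicator functions of points of $\N$ and
the pull-backs to $F_K$ of a fixed dense sequence in $C(Q)$.
Their values at each point of $Y_K^0$ are Borel in $K$.
Thus $\cO(D_K,\pi_K)$ has a generating sequence of operators
which depends on $K$ in a strongly Borel way.

J. Zielinski proved that every orbit equivalence relation of
a Polish group action is Borel reducible to
homeomorphism of compact metric spaces (\cite{Z}).
Every such relation is therefore Borel reducible to cocycle conjugacy
of the actions $\delta\otimes\alpha^K$.
In particular, these actions are not classifiable by countable structures.
\end{rem}

We can now characterize the actions to which Theorem \ref{GS} applies.

\begin{thm}\label{converse}
For an action $\delta$ of $G$ on a Kirchberg algebra $A$,
the following are equivalent.
\begin{enumerate}
\item $\delta$ is amenable and isometrically shift-absorbing.
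\item $\delta\otimes\alpha$ is cocycle conjugate to $\delta$
for every $KK^G$-trivial action $\alpha$ on $\cO_\infty$.
\end{enumerate}
Moreover, let $\alpha$ range over the $KK^G$-trivial,
isometrically shift-absorbing actions on $\cO_\infty$.
Then the actions $\delta\otimes\alpha$ form one cocycle conjugacy class
if $\delta$ is amenable, and continuum many otherwise.
\end{thm}
\begin{proof}
If $\alpha$ is $KK^G$-trivial, then $a\mapsto a\otimes1$ is
a $KK^G$-equivalence from $\delta$ to $\delta\otimes\alpha$,
which is unital when $A$ is.
Both properties in (1) pass from $\delta$ to $\delta\otimes\alpha$.
So (1) implies (2) by Theorem \ref{GS}.
Conversely, assume (2).
Then $\delta$ is amenable by Theorem \ref{main}.
It is isometrically shift-absorbing because
it is cocycle conjugate to $\delta\otimes\gamma$.

The last assertion follows from Theorem \ref{GS} when $\delta$ is amenable,
and from Theorem \ref{main} when it is not.
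\end{proof}

\begin{cor}
Let $\delta$ be an action of $G$ on $\cO_2$ such that
$\delta\otimes\alpha$ is cocycle conjugate to $\delta$
for every action $\alpha$ on $\cO_2$.
Then $\delta$ is amenable and $G$ is exact.
\end{cor}
\begin{proof}
The action $\delta'=\delta\otimes\id_{\cO_2}$ is
cocycle conjugate to $\delta$.
Since $\cO_2\otimes\cO_\infty\cong\cO_2$ (\cite{KP}),
so is $\delta'\otimes\alpha$ for every action $\alpha$ on $\cO_\infty$.
By Theorem \ref{main}, $\delta'$ is amenable, and hence so is $\delta$.
As $\cO_2$ is unital, $G$ is exact.
\end{proof}

\section{Exactness}

From now on $G$ is a countable discrete group.
We show that, without exactness, the absorption theorem cannot be saved
by weakening it to a statement about embeddings.

Give $G$ a proper right invariant metric.
We identify $\ell^\infty(G)\rtimes_rG$ with the uniform Roe algebra,
that is, the $C^*$-algebra generated by $\ell^\infty(G)$ and $\lambda(G)$
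on $\ell^2(G)$.
The group $G$ is exact if and only if this metric space has property A
(see \cite[Chapter 5]{BO}).
For $a\in B(\ell^2(G))$, we write $a(y,x)$ for its matrix entries
and $a[L]$ for its compression to $\ell^2(L)$, where $L\subset G$.

\begin{lem}\label{blocks}
Suppose that $G$ is not exact.
Then there are $\ep>0$, a finite set $S\subset G$,
a finite subset $\Lambda$ of the closed unit disc,
pairwise disjoint finite sets $F_n\subset G$,
and operators $a_n=a_n[F_n]$ $(n\in\N)$ with the following properties.
\begin{enumerate}
\item All entries of $a_n$ lie in $\Lambda$,
and $a_n(y,x)=0$ unless $yx^{-1}\in S$.
\item $\lVert a_n\rVert\geq1-2\ep$.
\item If $m<n$ and $\#L\leq\#F_m$, then $\lVert a_n[L]\rVert\leq1-3\ep$.
\end{enumerate}
\end{lem}
\begin{proof}
By \cite[Theorem 4.1 and Proposition 3.1]{Sa},
the failure of property A yields $0<\kappa<1$ and $R>0$ such that
the following holds.
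For every $r>0$ there is an operator $b$ of norm one
and propagation at most $R$ which satisfies
$\lVert b\xi\rVert\leq\kappa\lVert\xi\rVert$
whenever the support of $\xi$ has diameter at most $r$.
Let $S$ be the closed $R$-ball about the identity,
and put $\ep=(1-\kappa)/4$.
Let $\Lambda$ be a finite $(\ep/\#S)$-dense subset of the closed unit disc
containing $0$.

Given $N\in\N$, choose $b$ for $r=NR$.
If $\#L\leq N$, then $b[L]$ is the direct sum of the compressions to
the $R$-connected components of $L$, each of diameter at most $NR$.
So $\lVert b[L]\rVert\leq\kappa$.
Choose a finite set $F$ with $\lVert b[F]\rVert\geq1-\ep$,
and replace each entry of $b[F]$ by a nearest point of $\Lambda$.
This changes the operator by at most $\ep$ in norm.
The resulting operator $a$ satisfies (1), (2) and
$\lVert a[L]\rVert\leq\kappa+\ep=1-3\ep$ for $\#L\leq N$.

These properties are preserved by right translation.
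As $G$ is infinite, we can move $F$ off any given finite set.
We now choose $a_n$ and $F_n$ inductively,
with $N\geq\#F_m$ for all $m<n$.
\end{proof}

\begin{prop}\label{nonsep}
Suppose that $G$ is not exact.
Then no separable $C^*$-algebra contains a completely isometric copy of
every finite-dimensional subspace of $\ell^\infty(G)\rtimes_rG$.
\end{prop}
\begin{proof}
We use the notation of Lemma \ref{blocks} and put $a=\bigoplus_na_n$.
Color each $x\in G$ by
\[ \chi(x)=(a(sx,x))_{s\in S}\in\Lambda^S. \]
For $\Delta\subset\N$, let $F_\Delta=\bigcup_{m\in\Delta}F_m$.
For $c\in\Lambda^S$, let $p^\Delta_c$ be the indicator function of
$\{x\in F_\Delta\mid\chi(x)=c\}$. Define
\[ v^\Delta_{s,c,c'}=p^\Delta_{c'}\lambda_sp^\Delta_c
\qquad(s\in S,\ c,c'\in\Lambda^S). \]
This is a family of contractions whose finite index set
does not depend on $\Delta$. Put
\[ t_n^\Delta=\sum_{s,c,c'}c(s)\,v^{\{n\}}_{s,c,c'}\otimes v^\Delta_{s,c,c'}
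\ \in B(\ell^2(F_n))\otimes(\ell^\infty(G)\rtimes_rG). \]
We claim that
\begin{equation}\label{gap}
\lVert t_n^\Delta\rVert\geq1-2\ep\ \text{ if }n\in\Delta,\qquad
\lVert t_n^\Delta\rVert\leq1-3\ep\ \text{ if }n\notin\Delta.
\end{equation}

Let $(e_x)$ be the standard basis of $\ell^2(G)$. For $h\in G$, set
\[ L_h=\{x\in F_n\mid xh\in F_\Delta,\ \chi(xh)=\chi(x)\}. \]
If $x\in F_n\setminus L_h$, then $t_n^\Delta(e_x\otimes e_{xh})=0$.
If $x\in L_h$, then
\[ t_n^\Delta(e_x\otimes e_{xh})
=\sum_{y\in L_h}a(y,x)\,e_y\otimes e_{yh}. \]
Hence $\lVert t_n^\Delta\rVert=\sup_h\lVert a[L_h]\rVert$.
When $n\in\Delta$ and $h$ is the identity, $L_h=F_n$.
This proves the first half of \eqref{gap}.

Suppose that $n\notin\Delta$, and fix $h$.
By the definition of $\chi$, we have $a(y,x)=a(yh,xh)$ for all $x,y\in L_h$.
Since $a$ is block diagonal, it follows that
\[ a[L_h]=\bigoplus_{m\in\Delta}a[L_{h,m}],\qquad
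L_{h,m}=\{x\in L_h\mid xh\in F_m\}. \]
The summand $a[L_{h,m}]$ equals $a_n[L_{h,m}]$,
and it is unitarily equivalent to $a_m[L_{h,m}h]$.
Moreover $m\neq n$ and $\#L_{h,m}\leq\min(\#F_m,\#F_n)$.
Lemma \ref{blocks} (3), applied to the larger of $m$ and $n$,
bounds the norm of this summand by $1-3\ep$.
This proves \eqref{gap}.

Now let $B$ be a $C^*$-algebra which receives, for every $\Delta$,
a complete isometry $\varphi_\Delta$ from the span of
the $v^\Delta_{s,c,c'}$.
For $\Delta\neq\Delta'$, apply \eqref{gap} to an element $n$
of their symmetric difference. We obtain
\[ \sum_{s,c,c'}\bigl\lVert\varphi_\Delta(v^\Delta_{s,c,c'})
-\varphi_{\Delta'}(v^{\Delta'}_{s,c,c'})\bigr\rVert
\geq\bigl\lVert(\id\otimes\varphi_\Delta)(t_n^\Delta)
-(\id\otimes\varphi_{\Delta'})(t_n^{\Delta'})\bigr\rVert\geq\ep. \]
So a finite power of $B$ contains an uncountable $\ep$-separated set,
and $B$ is not separable.
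\end{proof}

In the last theorem, the implication from (1) to (2) is Suzuki's.

\begin{thm}\label{exact}
For a countable group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is exact.
\item There is an action $\delta$ on $\cO_2$ such that
$\delta\otimes\alpha$ is cocycle conjugate to $\delta$
for every action $\alpha$ on $\cO_2$.
\item There is an action $\delta$ on $\cO_2$ such that
every action on $\cO_2$ embeds equivariantly
into some cocycle perturbation of $\delta$.
\item There is a separable $C^*$-algebra which contains a copy of
$\cO_2\rtimes_{\alpha,r}G$ for every action $\alpha$ on $\cO_2$.
\end{enumerate}
\end{thm}
\begin{proof}
By \cite{Su}, an exact group has, up to cocycle conjugacy,
a unique amenable outer action on $\cO_2$ which absorbs $\id_{\cO_2}$.
These properties survive tensoring with any action on $\cO_2$,
so (1) implies (2).
The second factor embedding shows that (2) implies (3).
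If (3) holds, then $\cO_2\rtimes_{\delta,r}G$ has the property in (4).

Assume (4), and let $B$ be such an algebra.
Let $D\subset\ell^\infty(G)$ be a unital separable $C^*$-subalgebra
which is invariant under left translation.
Its representation $\pi$ on $\ell^2(G)\otimes\ell^2(\N)$ is covariant
and contains no non-zero compact operator.
So $D$ embeds equivariantly into $\cT(D,\pi)\otimes\cO_2$,
which is isomorphic to $\cO_2$ by \cite{KP}.
Hence $D\rtimes_rG$ embeds into $B$.
Every finite-dimensional subspace of $\ell^\infty(G)\rtimes_rG$ lies in
$D\rtimes_rG$ for some such $D$.
By Proposition \ref{nonsep}, $G$ is exact.
\end{proof}

\begin{rem}
Every finite-dimensional subspace of a $C^*$-algebra with
the local lifting property embeds completely isometrically into
the separable algebra $C^*(\mathbb{F}_\infty)$.
So Proposition \ref{nonsep} also shows that the uniform Roe algebra
of a countable group has the local lifting property
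only when the group is exact, that is, only when the algebra is nuclear.
\end{rem}

\begin{thebibliography}{BEW}

\bibitem[BV]{BV}
A. Brothier and S. Vaes,
\textit{Families of hyperfinite subfactors with the same standard invariant
and prescribed fundamental group},
J. Noncommut. Geom. 9 (2015).

\bibitem[BO]{BO}
N. P. Brown and N. Ozawa,
\textit{$C^*$-algebras and finite-dimensional approximations},
Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem[BEW]{BEW}
A. Buss, S. Echterhoff and R. Willett,
\textit{Amenability and weak containment for actions of
locally compact groups on $C^*$-algebras},
Mem. Amer. Math. Soc. 301 (2024).

\bibitem[GS]{GS}
J. Gabe and G. Szab\'o,
\textit{The dynamical Kirchberg--Phillips theorem},
Acta Math. 232 (2024). arXiv:2205.04933.

\bibitem[GL1]{GL1}
E. Gardella and M. Lupini,
\textit{Actions of rigid groups on UHF-algebras},
J. Funct. Anal. 275 (2018). arXiv:1612.08217.

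\bibitem[GL2]{GL2}
E. Gardella and M. Lupini,
\textit{Actions of nonamenable groups on $\mathcal{Z}$-stable $C^*$-algebras},
arXiv:1803.06308.

\bibitem[J]{J}
V. F. R. Jones,
\textit{A converse to Ocneanu's theorem},
J. Operator Theory 10 (1983).

\bibitem[JP]{JP}
M. Junge and G. Pisier,
\textit{Bilinear forms on exact operator spaces and $B(H)\otimes B(H)$},
Geom. Funct. Anal. 5 (1995).

\bibitem[Ka]{Ka}
T. Katsura,
\textit{On $C^*$-algebras associated with $C^*$-correspondences},
J. Funct. Anal. 217 (2004).

\bibitem[KP]{KP}
E. Kirchberg and N. C. Phillips,
\textit{Embedding of exact $C^*$-algebras in the Cuntz algebra $\cO_2$},
J. Reine Angew. Math. 525 (2000).

\bibitem[Ku]{Ku}
A. Kumjian,
\textit{On certain Cuntz--Pimsner algebras},
Pacific J. Math. 217 (2004). arXiv:math/0108194.

\bibitem[M]{M}
H. Matui,
\textit{Classification of outer actions of $\Z^N$ on $\cO_2$},
Adv. Math. 217 (2008).

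\bibitem[Me]{Me}
R. Meyer,
\textit{On the classification of group actions on $C^*$-algebras
up to equivariant $KK$-equivalence},
Ann. K-Theory 6 (2021). arXiv:1906.11163.

\bibitem[MN]{MN}
R. Meyer and R. Nest,
\textit{The Baum--Connes conjecture via localisation of categories},
Topology 45 (2006).

\bibitem[N]{N}
H. Nakamura,
\textit{Aperiodic automorphisms of nuclear purely infinite simple
$C^*$-algebras},
Ergodic Theory Dynam. Systems 20 (2000).

\bibitem[OS]{OS}
N. Ozawa and Y. Suzuki,
\textit{On characterizations of amenable $C^*$-dynamical systems
and new examples},
Selecta Math. (N.S.) 27 (2021). arXiv:2011.03420.

\bibitem[Ph]{Ph}
N. C. Phillips,
\textit{A classification theorem for nuclear purely infinite simple
$C^*$-algebras},
Doc. Math. 5 (2000).

\bibitem[Pi]{Pi}
M. V. Pimsner,
\textit{A class of $C^*$-algebras generalizing both Cuntz--Krieger algebras
and crossed products by $\Z$},
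Fields Inst. Commun. 12, Amer. Math. Soc., 1997.

\bibitem[Sa]{Sa}
H. Sako,
\textit{Property A and the operator norm localization property
for discrete metric spaces},
J. Reine Angew. Math. 690 (2014). arXiv:1203.5496.

\bibitem[Su]{Su}
Y. Suzuki,
\textit{Equivariant $\cO_2$-absorption theorem for exact groups},
Compos. Math. 157 (2021). arXiv:2004.09461.

\bibitem[Sz]{Sz}
G. Szab\'o,
\textit{Equivariant Kirchberg--Phillips-type absorption
for amenable group actions},
Comm. Math. Phys. 361 (2018). arXiv:1610.05939.

\bibitem[W]{W}
Z. Waraszkiewicz,
\textit{Sur un probl\`eme de M. H. Hahn},
Fund. Math. 22 (1934).

\bibitem[Z]{Z}
J. Zielinski,
\textit{The complexity of the homeomorphism relation
between compact metric spaces},
Adv. Math. 291 (2016).

\end{thebibliography}

\end{document}
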